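\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}{Example}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dap}{\delta^{0+}_F}
\newcommand{\dvx}{\delta^{vx}_F}
\newcommand{\dfr}{\delta^{*}_F}

\title{Decomposition thresholds of graphs with\\ chromatic number three and four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the threshold $\delta_F$, the proportional minimum degree that forces a large divisible
graph to decompose into copies of a fixed graph $F$. Glock, K\"uhn, Lo, Montgomery, and Osthus
proved that when $F$ has chromatic number $\chi\geq5$, this threshold is the fractional threshold,
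$1-1/\chi$, or $1-1/(\chi+1)$. They expected the statement to fail for $\chi=3$ and $\chi=4$. We
prove that it fails in both cases. The union of a triangle and a 4-cycle has threshold $3/5$ and
fractional threshold $7/12$, and there is a 4-chromatic graph with threshold $5/7$ and fractional
threshold at most $7/10$. The proofs rest on a formula, valid for every non-bipartite $F$, that
expresses $\delta_F$ through approximate decompositions, coverings of one vertex, and a lattice
that records the exchanges of edges between blocks. The formula also gives $\delta_F$ for all
non-bipartite 2-regular graphs and all wheels with an even rim, and it shows that $\delta_F$ equals
the fractional threshold whenever a non-bipartite $F$ has a pendant edge.

\medskip\noindent
\textbf{Key-words:} graph decomposition, minimum degree, kite, divisibility barrier, design theory.
\end{abstract}

\section{Introduction}

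An \emph{$F$-decomposition} of a graph $G$ is a partition of its edges into copies of $F$, called
\emph{blocks} (see the surveys \cite{GKO,YusterSurvey}). Let $e(F)$ be the number of edges of $F$,
and $g$ the greatest common divisor of its degrees. A decomposition can exist only if $G$ is
\emph{$F$-divisible}, that is, $e(F)$ divides $e(G)$ and $g$ divides every degree of $G$.
Wilson \cite{Wilson} proved that this suffices when $G$ is a large complete graph. Here $G$ is only
required to have large minimum degree.

Take for $F$ the \emph{kite}, a triangle with a pendant edge, and for $G$ the complete graph on
$\Z_7\cup\{\infty\}$. The seven triangles $(i,i+1,i+3)$ use all edges on $\Z_7$. Choosing the vertex
$i$ in the $i$th triangle and attaching the edge $\{i,\infty\}$ gives a decomposition into kites.
The triangle does not care which edge at $i$ is attached to it. So in a larger graph pendant edges
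can be passed from block to block, and a decomposition that is nearly right can be repaired. If $F$
is a triangle or a 4-cycle there is much less freedom. The problem is to measure how dense $G$ must
be for such repairs to be possible.

\medskip
\noindent\textsc{Decomposition Threshold}
\begin{itemize}
\item[]\textbf{\textsc{Input:}} A graph $F$ without isolated vertices.
\item[]\textbf{\textsc{Output:}} A number $d$ such that, for every $\mu>0$ and all large $n$, each
$F$-divisible graph with $n$ vertices and minimum degree at least $(d+\mu)n$ has an
$F$-decomposition.
\item[]\textbf{\textsc{Objective:}} Minimize $d$. The minimum is denoted by $\delta_F$.
\end{itemize}

The value of $\delta_F$ is known for even cycles \cite{BKLO}, for connected bipartite graphs with a
pendant edge \cite{Yuster}, and indeed for all bipartite graphs \cite{GKLMO}. Delcourt and
Postle \cite{DP} recently proved the conjecture of Nash-Williams \cite{NW}, which gives
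$\delta_{K_3}=3/4$. For odd cycles $C_\ell$, the bounds of \cite{BDHMM} were improved to the exact
value $\ell/(2\ell-2)$, first for $\ell\geq73$ \cite{GH} and then for all $\ell$ \cite{GHS,HHW}.

Three easier thresholds accompany $\delta_F$: the threshold $\dfr$ for fractional decompositions,
the threshold $\dap$ for covering almost all edges, and the threshold $\dvx$ for covering the edges
at one vertex. Glock, K\"uhn, Lo, Montgomery, and Osthus \cite{GKLMO} proved that a graph $F$ with
chromatic number $\chi\geq5$ satisfies
\begin{equation}\label{eq:disc}
\delta_F\in\Bigl\{\dfr,\ 1-\frac1\chi,\ 1-\frac1{\chi+1}\Bigr\}.
\end{equation}
They expected \eqref{eq:disc} to fail for $\chi=3$ and $\chi=4$, and they left open whether some
non-bipartite $F$ has $\delta_F>\max\{\dap,\dvx\}$. Since then $\dap$ has been found for many
3-chromatic graphs \cite{GH,GHS}. As Granet and Horsley \cite{GH} point out for unicyclic graphs,
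this does not determine $\delta_F$, because the passage from approximate to exact decompositions
was missing.

The pendant-edge move in Theorem~\ref{thm:pendant} comes from the work of Bermond, Colbourn, Gionfriddo, Quattrocchi, and Sau \cite{BCGQS}
on traffic grooming. They obtain lower bounds by counting the edges that a block can have across a
partition of the vertices. They meet these bounds by moving pendant edges from block to block and
by trading triangles, kites, and 4-cycles for one another. We show that two similar kinds of argument
are complementary for every $F$: above $\max\{\dap,\dvx\}$, any repair that is not forbidden by a
count across a partition can be made by exchanges. The next two examples show both sides.

\begin{example}\label{ex:ring}
Let $F=C_3\cup C_4$ be the disjoint union of a triangle and a 4-cycle. Arrange five cliques
$X_0,\dots,X_4$ of order $j\equiv5\pmod{14}$ in a ring, and join consecutive cliques completely.
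This graph has $5j$ vertices, is $(3j-1)$-regular, and is $F$-divisible. A cycle of length three or
four cannot go round the ring, so it has an even number of edges between $X_0$ and $X_1$. There are
$j^2$ such edges, an odd number. Hence $\delta_F\geq3/5$. The construction is a variant of the
classical ring of four cliques for the triangle.
\end{example}

\begin{example}\label{ex:five}
When the minimum degree is at least $(3/5+\mu)n$, every 5-cycle can be labelled $(1,2,3,4,5)$ so
that two further vertices $x,y$ are adjacent to $1,2,3,4$. These eight edges form two 4-cycles.
Together with the 5-cycle they form instead the triangles $(1,2,x)$, $(3,4,x)$, $(2,3,y)$ and the
4-cycle $(4,5,1,y)$. So the obstruction of Example~\ref{ex:ring} disappears above $3/5$.
\end{example}

In this article we prove that every non-bipartite graph $F$ satisfies
\[ \delta_F=\max\{\dap,\ \dvx,\ \lambda_F\}, \]
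where $\lambda_F$ is defined by the homomorphic images of $F$ in finite graphs
(Theorem~\ref{thm:main}). We then evaluate the formula for several families. In particular
\eqref{eq:disc} fails for $\chi=3$ and for $\chi=4$, and in both cases
$\delta_F>\max\{\dap,\dvx\}$. The values are collected in Table~\ref{tab:values}.

The distinction between space barriers and divisibility barriers is familiar from hypergraph
matchings \cite{KM}, and integer combinations of blocks go back to Wilson \cite{Wilson}. The use of
absorbers, switchers, and vortices comes from \cite{BKLO,GKLMO}. The fractional results that we need
are those of \cite{BDHMM,DP,GHS,HHW}.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|p{7.3cm}|c|c|}
\hline
$F$ & $\dfr$ & $\delta_F$\\
\hline
any graph with a pendant edge & $\dap$ & $\dap$\\
$aC_3\cup bC_4$ with $a,b\geq1$ & $\frac{3a+4b}{4a+8b}$ &
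  $\max\bigl\{\frac35,\frac{3a+4b}{4a+8b}\bigr\}$\\
any other 2-regular graph & $\frac{\ell}{2\ell-2c}$ & $\frac{\ell}{2\ell-2c}$\\
the kite, and every wheel with an even rim & $\frac23$ & $\frac23$\\
the 4-chromatic graph of Section~\ref{sec:four} & $\leq\frac7{10}$ & $\frac57$\\
\hline
\end{tabular}
\caption{Thresholds for non-bipartite $F$, with $\ell$ edges and $c$ odd cycles.}
\label{tab:values}
\end{table}

\section{Notation and Preliminaries}

Throughout, $F$ is a fixed graph with no isolated vertices and with chromatic number $\chi\geq3$.
A graph is \emph{decomposable} if it has an $F$-decomposition. We write $|G|$ for the order of $G$
and $\delta(G)$ for its minimum degree. The \emph{blow-up} $R(t)$ of a graph $R$ replaces each
vertex $i$ by a class $V_i$ of $t$ vertices, and each edge by a complete bipartite graph. We choose
one \emph{root} in each class and identify $R$ with the subgraph on the roots.

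The thresholds $\dfr$, $\dvx$, and $\dap$ are defined like $\delta_F$, with the following
conclusions for a graph $G$ of order $n$.
\begin{itemize}
\item For $\dfr$: if $G$ is $F$-divisible, its copies of $F$ can be given nonnegative weights that
sum to $1$ on every edge.
\item For $\dvx$: if $g$ divides the degree of a vertex $x$, some edge-disjoint copies of $F$ cover
all edges at $x$.
\item For $\dap$: some edge-disjoint copies of $F$ cover all but $o(n^2)$ edges.
\end{itemize}
A Tur\'an graph shows that $\dap\geq1-1/(\chi-1)\geq1/2$. We recall three results.

\begin{thm}[\cite{GKLMO}]\label{thm:known}
We have $\dap\leq\dfr\leq\delta_F\leq\max\{\dap,1-1/(\chi+1)\}$ and $\dvx\leq1-1/\chi$.
\end{thm}

A \emph{$(d,\mu,m)$-vortex} in $G$ is a sequence $V(G)=U_0\supseteq U_1\supseteq\dots\supseteq U_s$
such that $|U_s|=m$ and, for $1\leq k\leq s$, we have $|U_k|=\lfloor\mu|U_{k-1}|\rfloor$ and every
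vertex of $U_{k-1}$ has at least $d|U_k|$ neighbours in $U_k$.

\begin{thm}[{\cite[Lemma 5.1]{GKLMO}}]\label{thm:vortex}
Let $d\geq\max\{\dap,\dvx\}$ and $\mu>0$, and let $m$ be large in terms of $\mu$ and $F$. Suppose
that $g$ divides all degrees of $G$, that $\delta(G)\geq(d+3\mu)|G|$, and that $G$ has a
$(d+4\mu,\mu,m)$-vortex ending in $U_s$. Then $G-H$ is decomposable for some subgraph $H$ of
$G[U_s]$.
\end{thm}

\begin{thm}[\cite{BDHMM,GHS,HHW}]\label{thm:frac}
Let $F$ have $\ell$ edges, and let $1\leq c\leq\ell/3$.
\begin{enumerate}
\item If $F$ has a proper 3-colouring with $\ell-2c$, $c$, and $c$ edges between the three pairs of
colour classes, then $\dap\leq\ell/(2\ell-2c)$.
\item If at least $c$ edges must be deleted to make $F$ bipartite, then $\dfr\geq\ell/(2\ell-2c)$.
\end{enumerate}
\end{thm}

Indeed, for real $a\geq1$, minimum degree $(\frac12+\frac1{2(a+1)})n$ forces a fractional
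decomposition into triangles with edge weights $a,1,1$ \cite{GHS,HHW}. With $a=(\ell-2c)/c$ and
\cite[Theorem 1.3]{BDHMM}, this gives the first statement. The second is \cite[Lemma 3.1]{BDHMM}.

We also use the theorems of Dirac and of Erd\H{o}s and Stone, and the following theorem of
Erd\H{o}s \cite{Erdos}: for fixed $m$, $t$, and $\varepsilon>0$ and large $n$, any $\varepsilon n^m$
of the $m$-tuples from an $n$-set contain a product of $m$ sets of size $t$.

\begin{rmk}\label{rmk:greedy}
Several times we choose $O(n)$ edge-disjoint subgraphs of bounded order, one after another. Each
has some prescribed vertices, and each vertex is prescribed $O(1)$ times. At every step we discard
the edges already used, and the vertices that lie in $\sqrt n$ earlier subgraphs and are not
currently prescribed. Only $O(\sqrt n)$ vertices are discarded, and each vertex lies in at most
$\sqrt n+O(1)$ subgraphs. So the minimum degree falls by $O(\sqrt n)$, and it is enough to show that
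one subgraph can be found. We call this choosing the subgraphs \emph{greedily}.
\end{rmk}

We now define $\lambda_F$. The \emph{trace} of a homomorphism $\psi:F\to R$ is the vector in
$\Z^{E(R)}$ that counts the edges of $F$ sent to each edge of $R$. Walks and multigraphs on $R$ are
regarded as vectors in the same way. Let $\Lambda(R)$ be the lattice generated by all traces. A
vector is \emph{divisible} if $e(F)$ divides the sum of its entries, and $g$ divides the sum of its
entries at each vertex. All vectors in $\Lambda(R)$ are divisible.

Call $R$ \emph{obstructed} if some divisible vector is not in $\Lambda(R)$, and \emph{strongly
obstructed} if some divisible vector has no positive multiple in $\Lambda(R)$. Put
\[
\lambda_F=\sup\Bigl\{\frac{\delta(R)}{|R|}: R\text{ obstructed}\Bigr\},\qquad
\lambda^*_F=\sup\Bigl\{\frac{\delta(R)}{|R|}: R\text{ strongly obstructed}\Bigr\},
\]
where an empty supremum is $0$.

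Two lemmas serve for all our upper bounds on these numbers. Let $\varphi$ be the quotient map from
$\Z^{E(R)}$ to $\Gamma=\Z^{E(R)}/\Lambda(R)$. We view $\varphi$ as a function on the edges of $R$,
whose sum over every trace is zero. Other functions on the edges are also extended to vectors by
linearity.

\begin{lemma}\label{lem:phi}
Suppose that $F$ has a homomorphism to $R$.
\begin{enumerate}
\item For each component $C$ of $F$, all homomorphisms $C\to R$ have the same value under $\varphi$.
\item If $2\varphi$ is constant on the edges, then $R$ is not strongly obstructed, and
$\varphi=\varphi_0+\xi$ with $\varphi_0$ constant and $2\xi=0$. If moreover all triangles have the
same value, we may assume that $\xi$ vanishes on triangles.
\item If $\varphi(uv)=\varphi_0+f(u)+f(v)$ for all edges $uv$, where $\varphi_0\in\Gamma$ and
$gf=0$, then $R$ is not obstructed.
\end{enumerate}
\end{lemma}
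\begin{proof}
The first statement holds because the components of $F$ can be mapped independently.

For the second, let $\varphi_0$ be the value of any edge. A trace shows that $2e(F)\varphi_0=0$,
so $\varphi(2h)=0$ for every divisible $h$. If $\xi$ has value $\beta$ on all triangles, add $\beta$
to both $\varphi_0$ and $\xi$; this is allowed since $2\beta=0$.

In the third, a divisible vector whose entries sum to $\sigma$ has value $\sigma\varphi_0$. A trace
shows that $e(F)\varphi_0=0$, so this value is zero.
\end{proof}

\begin{lemma}\label{lem:walks}
Let $\xi:E(R)\to\Gamma$ satisfy $2\xi=0$. Suppose that either
\begin{enumerate}
\item $\delta(R)>|R|/2$ and $\xi$ vanishes on closed walks of lengths $3$, $4$, and $5$; or
\item $\delta(R)>3|R|/5$ and $\xi$ vanishes on closed walks of lengths $3$ and $4$.
\end{enumerate}
Then $\xi(uv)=f(u)+f(v)$ for some $f:V(R)\to\Gamma$ with $2f=0$.
\end{lemma}
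\begin{proof}
In the second case, given a closed walk of length $5$, some vertex is adjacent to four of its five
terms. Modulo $2$, the walk is then the sum of three triangles and a closed walk of length $4$. So
it suffices to treat the first case.

Let $v_0v_1v_2v_3\cdots$ be a closed walk of length at least $6$, and let $x$ be a common neighbour
of $v_0$ and $v_3$. Modulo $2$, the walk is the sum of the closed walk $v_0v_1v_2v_3x$ and a shorter
closed walk. By induction $\xi$ vanishes on all closed walks. As $R$ is connected, we can define
$f(u)$ as the value of any walk from a fixed vertex to $u$.
\end{proof}

Our lower bounds use \emph{rings}. A ring has groups of vertices $X_0,\dots,X_{k-1}$ in cyclic
order, with all edges between consecutive groups and none between other pairs of groups. The graphs
inside the groups may be arbitrary. Let $\pi(h)$ be the sum, modulo $2$, of the entries of $h$
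between $X_0$ and $X_1$. Any two of the $k$ sets of edges between consecutive groups form a cut. So
a closed walk with $\pi=1$ uses an edge of each of these sets, and has length at least $k$.

\section{The General Case}

\begin{thm}\label{thm:main}
For every non-bipartite graph $F$,
\[ \delta_F=\max\{\dap,\dvx,\lambda_F\}\qquad\text{and}\qquad
\dfr\leq\max\{\dap,\dvx,\lambda^*_F\}. \]
\end{thm}

The lower bounds occupy Section~\ref{sec:lower}, and the exchanges that attain them are built in
Section~\ref{sec:upper}.

\subsection{Lower Bounds}\label{sec:lower}

By Theorem~\ref{thm:known}, $\delta_F\geq\dap$. For the other two bounds we use a graph that behaves
like a single edge modulo $M$. An \emph{$M$-link} from $u$ to $u'$ is obtained from a copy of
$K_{M,M}$ avoiding $u$ and $u'$ by deleting an edge $ab$ and adding the edges $ub$ and $u'a$. We
allow $u=u'$. A link has $M^2+1$ edges, and its vertices other than $u,u'$ have degree $M$.

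\begin{lemma}
We have $\delta_F\geq\lambda_F$ and $\delta_F\geq\dvx$.
\end{lemma}
\begin{proof}
Let $R$ be obstructed, and let $h\notin\Lambda(R)$ be divisible. Since $\Gamma$ is finitely
generated, there is a homomorphism $\theta:\Z^{E(R)}\to\Z_N$, for some $N$, that vanishes on
$\Lambda(R)$ but not on $h$. Put $M=Nge(F)$. By adding multiples of $M$ we may assume that
$h\geq0$.

Let $t$ be a large multiple of $M$. For each edge $ij$ of $R$, delete from $R(t)$ exactly $h(ij)$
$M$-links that join the roots of $V_i$ and $V_j$, lie between these two classes, and otherwise use
new vertices. The resulting graph $G$ is $F$-divisible and has minimum degree $t\delta(R)-O(1)$. The
vector that counts its edges between the classes is $-h$ modulo $M$. If $G$ were decomposable, this
vector would be a sum of traces, and then $\theta(h)=0$. Hence $\delta_F\geq\delta(R)/|R|$.

Next let $\delta(G)\geq(\delta_F+\mu)n$, where $n=|G|$, and let $g$ divide the degree of $x$. For
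$v\neq x$ choose a bounded integer $r_v\geq0$ congruent to the degree of $v$ modulo $g$. As $g$
divides $2e(F)$, we can arrange that $\sum r_v\equiv2e(G)\pmod{2e(F)}$. Take a multigraph, with
loops allowed, that has degrees $r_v$. Replace its edges greedily by $M$-links in $G-x$, where
$M=ge(F)$. This is possible because $\delta_F\geq1/2$: any two neighbourhoods are joined by
$\Omega(n^2)$ edges, and hence by a $K_{M,M}$. Deleting the links leaves an $F$-divisible graph of
minimum degree at least $(\delta_F+\mu/2)n$. Its decomposition covers all edges of $G$ at $x$.
\end{proof}

\subsection{Upper Bounds}\label{sec:upper}

There are two exchanges. The first moves one vertex of a block within its class, and generalizes
the move of a pendant edge. If $\psi:F\to R$ sends $z$ to $i$, the \emph{star} of $(\psi,z)$ is the
vector in $\Z^{N(i)}$ that counts the neighbours of $z$ sent to each neighbour of $i$.

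\begin{lemma}\label{lem:star}
Let $\delta(R)>\dvx|R|$ and $i\in V(R)$. Every edge at $i$ lies in a homomorphic image of $F$. Every
vector $b\in\Z^{N(i)}$ whose sum is divisible by $g$ is an integer combination of stars at $i$.
\end{lemma}
\begin{proof}
Take $t$ large, and let $t'=t-O(1)$ be a multiple of $g$ with $t'\leq t$ and $t'+b(j)\leq t$ for
all $j$. In $R(t)$, delete edges at one vertex $x\in V_i$ until it has $t'+b(j)$ neighbours in $V_j$
for each $j\in N(i)$. By the definition of $\dvx$, edge-disjoint copies of $F$ cover the edges at
$x$. This gives the first statement, and shows that the vector $(t'+b(j))_j$ is a sum of stars. The
same holds for the constant vector $(t')_j$, and we subtract.
\end{proof}

The second exchange replaces two opposite edges of a 4-cycle by the other two.

\begin{lemma}\label{lem:switch}
Let the edge $ij$ of $R$ lie in a homomorphic image of $F$. Let $x,x'\in V_i$ and $y,y'\in V_j$ be
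distinct vertices of a large blow-up of $R$. The blow-up contains a graph $S$ of bounded order, on
these four and new vertices, such that $S$ has no edge among the four, and both $S+\{xy,x'y'\}$ and
$S+\{xy',x'y\}$ are decomposable.
\end{lemma}
\begin{proof}
Let $\psi:F\to R$ send $z$ to $i$ and its neighbour $z'$ to $j$. Take a prime $q\geq|F|$ and regard
$V(F)$ as a subset of $\Z_q$. The blow-up $F(q)$, on $V(F)\times\Z_q$, is decomposed by the blocks
$\{(r,\alpha+r\beta):r\in V(F)\}$ with $\alpha,\beta\in\Z_q$.

Let $x,x'$ be two vertices in the class of $z$, and $y$ a vertex in the class of $z'$. In the block
containing the edge $x'y$, replace $y$ by a new vertex $y'$. The resulting graph $J$ is decomposable.
In $J$, the vertices $x$ and $x'$ have the same neighbours, except that $y$ is adjacent only to $x$
and $y'$ only to $x'$. Put $S=J-\{xy,x'y'\}$. Interchanging $x$ and $x'$ maps $J$ onto
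$S+\{xy',x'y\}$, which is therefore decomposable. Finally, $\psi$ tells us in which class of the
blow-up of $R$ to put each vertex of $J$.
\end{proof}

\begin{lemma}\label{lem:absorb}
Let $\delta(R)>\dvx|R|$, and let $H\in\Lambda(R)$ be nonnegative. Regard $H$ as a multigraph on the
roots. For $t$ large, $R(t)$ contains a graph $A$, with no edge joining two roots, such that both
$A$ and the multigraph $A+H$ are decomposable.
\end{lemma}
\begin{proof}
We build a list of \emph{positive} blocks and a list of \emph{negative} blocks. Let $P$ and $A$ be
the sums of their edge sets, and put $D=P-A-H$. The aim is to reach $D=0$ while $A$ remains a simple
graph with no edge joining two roots.

\medskip\noindent
\textbf{Step 1. Balancing the pairs of classes.}
Write $H$ as a sum of traces minus a sum of traces. Realize each term as a block of the
corresponding sign, on new vertices. Now $D$ sums to zero between any two classes.

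\medskip\noindent
\textbf{Step 2. Balancing the vertices.}
For $v\in V_i$, let $b_v(j)$ be the sum of $D$ over the edges from $v$ to $V_j$. The sum of the
entries of $b_v$ is divisible by $g$; for a root this holds because $H$ is divisible. By
Lemma~\ref{lem:star}, $b_v$ is a sum of stars with signs.

Choose a new vertex $c_i$ in each class $V_i$. For each term of $b_v$, say the star of $(\psi,z)$,
place $F-z$ on new vertices according to $\psi$. Complete it to two blocks, one with $z$ at $v$ and
one with $z$ at $c_i$. Give the second block the sign of the term, and the first the opposite sign.
The edges of $F-z$ cancel in $D$. This removes the term from $b_v$ and adds it to $b_{c_i}$, while
the new vertices of $F-z$ have $b=0$.

When all terms have been treated, $b_v=0$ except possibly at the vertices $c_i$. But $D$ still sums
to zero between any two classes, so $b_{c_i}=0$ too. So far $P$ and $A$ are simple and have no edge
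joining two roots. The edges with $D=1$ are not in $A$.

\medskip\noindent
\textbf{Step 3. Removing the difference.}
Between any two classes, every vertex meets as many positive as negative edges of $D$, counted with
multiplicity. Hence $D$ splits into closed trails with alternating signs, each between two classes.
Let $v_1v_2\cdots v_{2p}$ be such a trail, where $v_kv_{k+1}$ has sign $(-1)^k$ and indices are taken
modulo $2p$. We have $p\geq2$, since no edge has both signs.

Take new vertices $u_1,\dots,u_{2p}$, with $u_k$ in the class of $v_{k+1}$. Consider the 4-cycles
\[
(v_k,v_{k+1},u_{k+1},u_k)\quad(1\leq k\leq 2p),\qquad
(u_1,u_{2k},u_{2k+1},u_{2k+2})\quad(1\leq k<p).
\]
Give their edges alternating signs, starting with $(-1)^k$ on $v_kv_{k+1}$ in the first family and
with $+1$ on $u_1u_{2k}$ in the second. Each edge of the trail occurs once, with its own sign. Each
new edge occurs twice, with opposite signs. So the signed 4-cycles sum to the trail.

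For each of these 4-cycles, with positive edges $Q^+$ and negative edges $Q^-$, take a graph $S$
from Lemma~\ref{lem:switch}. Add the blocks of $S+Q^-$ to the positive list and those of $S+Q^+$ to
the negative list. This subtracts $Q^+-Q^-$ from $D$, so in the end $D=0$.

In this step $A$ has received the graphs $S$, each edge with $D=1$, and each new edge of the
4-cycles, once each. So $A$ is still simple and has no edge joining two roots. The negative blocks
decompose $A$, and the positive blocks decompose $P=A+H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only the upper bounds remain. Let $d=\max\{\dap,\dvx,\lambda_F\}$ and $0<\mu\leq1/8$, and let $m'$
be large in terms of $\mu$ and $F$. Consider a graph $R$ with $|R|\leq m'$ and $\delta(R)>d|R|$. It
is not obstructed, so Lemma~\ref{lem:absorb} gives a graph $A_H$ for each $F$-divisible subgraph $H$
of $R$. Fix $t\geq m'$ so large that, for every such $R$, all the $A_H$ fit in $R(t)$ and meet only
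in roots.

Let $G$ be $F$-divisible, of large order $n$, with $\delta(G)\geq(d+6\mu)n$. Put $n_0=n$ and
$n_k=\lfloor\mu n_{k-1}\rfloor$, and stop at the first $m=n_s\leq m'$. Then
$m\geq\lfloor\mu m'\rfloor$. Choose $V(G)=U_0\supseteq\dots\supseteq U_s$ with $|U_k|=n_k$ uniformly
at random, and put $R=G[U_s]$. We claim that with positive probability
\begin{enumerate}
\item[(i)] the sets $U_k$ form a $(d+5\mu,\mu,m)$-vortex; and
\item[(ii)] $G$ contains a copy of $R(t)$ whose set of roots is $U_s$ and whose other vertices lie
outside $U_1$.
\end{enumerate}

Condition on $x\in U_{k-1}$ and on whether $x\in U_k$. Then $U_k\setminus\{x\}$ is a uniformly
random subset of $V(G)\setminus\{x\}$ of its size. By Hoeffding's inequality, $x$ has fewer than
$(d+5\mu)n_k$ neighbours in it with probability at most $\exp(-\mu^2n_k)$. So (i) fails with
probability at most $\sum_kn_{k-1}\exp(-\mu^2n_k)<1/4$.

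For (ii), fix a labelled graph $R'$ on $m$ vertices. Call an $m$-tuple of distinct vertices
\emph{bad} if it induces $R'$ but is not the set of roots of a copy of $R'(2t)$ in $G$. A product of
$m$ sets of size $2t$ consisting of bad tuples would itself span such a copy. By the theorem of
Erd\H{o}s there are therefore $o(n^m)$ bad tuples. So with probability $1-o(1)$, the uniformly
random set $U_s$ is the set of roots of a copy of $R(2t)$. Fix such a copy, depending only on $U_s$.
Given $U_s$, any $t$ other vertices all lie in $U_1$ with probability at most $\mu^t$. The
probability that some class has $t$ non-root vertices in $U_1$ is then at most
$m4^t\mu^t\leq m2^{-t}<1/4$. This proves the claim.

By (i), $\delta(R)>d|R|$. Let $A$ be the union of the graphs $A_H$ in the copy of $R(t)$. It is
decomposable, has bounded order, and has no edge inside $U_1$. Thus $G-A$ is $F$-divisible, and the
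sets $U_k$ form a $(d+4\mu,\mu,m)$-vortex in it. By Theorem~\ref{thm:vortex}, $G-A-H$ is
decomposable for some subgraph $H$ of $R$, which is necessarily $F$-divisible. Decomposing $A_H+H$
and each other $A_{H'}$ completes a decomposition of $G$.

For $\dfr$, repeat the argument with $\lambda^*_F$ in place of $\lambda_F$. Each $F$-divisible $H$
now has a positive multiple $NH\in\Lambda(R)$, and we apply Lemma~\ref{lem:absorb} to $NH$. Give
weight $1/N$ to the blocks of $A_H+NH$ and weight $1-1/N$ to the blocks of $A_H$. This is a
fractional decomposition of $A_H+H$.
\end{proof}

\section{Case of a Pendant Edge}

Here the move used for kites in \cite{BCGQS} removes every obstruction. The following is a
non-bipartite counterpart of the theorem of Yuster \cite{Yuster}.

\begin{thm}\label{thm:pendant}
If $F$ is non-bipartite and has a vertex of degree one, then $\delta_F=\dfr=\dap$.
\end{thm}
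\begin{proof}
Let $z'$ be a vertex of degree one and $z$ its neighbour. Put $d=1-1/(\chi-1)$. Since $d\leq\dap$,
Theorems~\ref{thm:known} and~\ref{thm:main} reduce the claim to $\lambda_F\leq d$ and $\dvx\leq d$.

Let $\delta(R)>d|R|$. Then $R$ is connected and each vertex $u$ lies in a $K_\chi$. So some
homomorphism sends $z$ to $u$, and we may send $z'$ to any neighbour of $u$. Hence $\varphi$ takes
the same value on all edges at $u$, and is constant. By Lemma~\ref{lem:phi}, $R$ is not obstructed.

Now let $\delta(G)\geq(d+\mu)n$ and $x\in V(G)$. For each neighbour $y$ of $x$ we choose greedily a
copy of $F-z'$ in $G-x$ with $z$ at $y$, and attach the edge $yx$ to it. To find one copy, observe
that any $\chi-1$ vertices have $\Omega(n)$ common neighbours. So there are $\Omega(n^\chi)$ ordered
copies of $K_\chi$ avoiding $y$ whose first $\chi-1$ vertices are adjacent to $y$. The theorem of
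Erd\H{o}s gives a large complete $\chi$-partite graph, and $y$ can be added to its last class.
\end{proof}

\begin{cor}\label{cor:uni}
Let $F$ have $\ell$ edges and a vertex of degree one. Suppose that each component has at most one
cycle, that exactly $c\geq1$ of these cycles are odd, and that each odd cycle has a vertex of degree
two in $F$. Then $\delta_F=\ell/(2\ell-2c)$. In particular, the kite has threshold $2/3$.
\end{cor}
\begin{proof}
Give colour $3$ to one vertex of degree two on each odd cycle, and properly 2-colour the rest. The
two neighbours of each vertex of colour $3$ get different colours. So both parts of
Theorem~\ref{thm:frac} apply.
\end{proof}

This includes the unicyclic graphs for which the question was raised in \cite{GH}.

\section{Case $\chi(F)=3$}

\subsection{Unions of Cycles}

\begin{thm}\label{thm:cycles}
Let $F$ be a 2-regular graph with $\ell$ edges and $c\geq1$ odd cycles. Then $\dfr=\ell/(2\ell-2c)$.
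Moreover,
\begin{enumerate}
\item if the longest cycle of $F$ has length four, then $\delta_F=\max\{3/5,\dfr\}$;
\item otherwise $\delta_F=\dfr$.
\end{enumerate}
\end{thm}
\begin{proof}
The colouring in Corollary~\ref{cor:uni} and Theorem~\ref{thm:frac} give
$\dap\leq\ell/(2\ell-2c)\leq\dfr$. Let $m$ be the length of a longest cycle of $F$. If $m=3$, then
$\ell/(2\ell-2c)=3/4$ and Theorem~\ref{thm:known} finishes the proof. So assume that $m\geq4$, and
note that $g=2$.

We begin with the lower bound for $m=4$. Let $R$ be a ring of five cliques of order $j$. Then $\pi$
vanishes on closed walks of lengths $3$ and $4$, and hence on $\Lambda(R)$. Let $h$ be a 5-cycle
going round the ring, plus a triangle, minus eight times an edge. Its entries sum to zero, and to an
even number at each vertex. So $h$ is divisible, while $\pi(h)=1$. Thus $R$ is obstructed, and
letting $j$ grow gives $\lambda_F\geq3/5$.

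For the upper bounds, we first show that $\dvx\leq1/2$. Pair up the neighbours of a vertex $x$ of
even degree. For each pair, choose greedily a path of length $m-2$ joining it in $G-x$, together with
disjoint copies of the other cycles of $F$. The path exists because any two vertices have
$\Omega(n)$ common neighbours. The other cycles exist by the theorem of Erd\H{o}s and Stone.

Now let $\delta(R)>|R|/2$. Then $R$ is connected and each edge lies in a triangle. By
Lemma~\ref{lem:phi}, all closed walks of length $m$ have the same value. Each vertex $v$ lies on a
closed walk of length $m-2$, which we can lengthen by going along any edge $e$ at $v$ and back.
Hence $2\varphi(e)$ is the same for all edges at $v$, and $2\varphi$ is constant. This proves that
$\lambda^*_F\leq1/2$, and Theorem~\ref{thm:main} gives the value of $\dfr$.

Write $\varphi=\varphi_0+\xi$ with $2\xi=0$. Going along an edge and back does not change $\xi$. So
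$\xi$ takes a single value on all closed walks of lengths $m,m-2,\dots$, down to $2$ or $3$. When
$m$ is even, this value is zero.

All triangles have the same value. For odd $m$ we have just seen this, and for $m=4$ the triangle is
a component of $F$. For even $m\geq6$, two triangles with a common vertex form a closed walk of
length $6$, so they have equal values, and we use the connectivity of $R$. We may therefore assume
that $\xi$ vanishes on triangles. Replacing an edge of a walk by the other two sides of a triangle
now increases the length by one and preserves the value of $\xi$.

\medskip\noindent
\textbf{Case 1. $m\geq5$ is odd.} Closed walks of length $5$ have the same value as triangles,
namely zero. By the replacement, so do those of length $4$.

\medskip\noindent
\textbf{Case 2. $m\geq6$ is even.} Closed walks of lengths $4$ and $6$ have value zero. By the
replacement, so do those of length $5$.

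\medskip\noindent
\textbf{Case 3. $m=4$.} Closed walks of lengths $3$ and $4$ have value zero.

\medskip
By Lemmas~\ref{lem:walks} and~\ref{lem:phi}, $R$ is not obstructed in Cases 1 and 2, nor in Case 3
when $\delta(R)>3|R|/5$. So $\lambda_F\leq1/2$ in the first two cases and $\lambda_F=3/5$ in the
third. Theorem~\ref{thm:main} completes the proof.
\end{proof}

\begin{cor}\label{cor:three}
The graph $F=C_3\cup C_4$ has $\delta_F=3/5$, while $\dfr=7/12$ and $\max\{\dap,\dvx\}\leq7/12$.
Hence \eqref{eq:disc} fails for $\chi=3$.
\end{cor}

\begin{rmk}
The same values hold for the connected graph formed by a triangle and a 4-cycle that share a vertex.
The lower bounds and the bound on $\dap$ are unchanged. To cover the edges at $x$, let $x$ be the
vertex of the 4-cycle opposite to the shared one. For the lattice, the value of any triangle through
$v$ and the value of any closed walk of length $4$ through $v$ add up to zero. The walks $vuvu'$
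show that $2\varphi$ is constant. Then all closed walks of length $4$ have value $4\varphi_0$, all
triangles have value $-4\varphi_0$, and Case 3 applies.
\end{rmk}

\subsection{Wheels}

For wheels with an even rim, $\dap=2/3$ was shown in \cite{GHS}. The exact threshold is the same.

\begin{thm}
Let $F$ consist of a cycle of length $2k\geq4$ and a hub joined to all its vertices. Then
$\delta_F=\dfr=2/3$.
\end{thm}
\begin{proof}
The 3-colouring of $F$ has $2k$, $k$, and $k$ edges between its classes. There are $2k$ triangles
and each edge lies in at most two, so at least $k$ edges must be deleted to make $F$ bipartite. By
Theorems~\ref{thm:frac} and~\ref{thm:known}, $\dap\leq2/3\leq\dfr$ and $\dvx\leq2/3$. It remains to
show that $\lambda_F\leq2/3$. Note that $g=\gcd(3,k)$.

Let $\delta(R)>2|R|/3$. Any three vertices have a common neighbour. So each neighbourhood induces a
connected graph, and each edge lies in a $K_4$. For a triangle $T=(x,u,v)$ put
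\[ a(x;uv)=\varphi(xu)+\varphi(xv)+2\varphi(uv)=\varphi(T)+\varphi(uv). \]
Sending the hub to $x$ and the rim alternately to $u$ and $v$ gives $k\,a(x;uv)=0$. Moving one rim
vertex from $v$ to a common neighbour $v'$ of $x$ and $u$ gives $a(x;uv')=a(x;uv)$. Hence $a(x;uv)$
depends only on $x$, and we call it $a_x$.

Now $\varphi(uv)+a_u+a_v=a_x+a_u+a_v-\varphi(T)$ is the same for the three edges of $T$. As $R$ and
its neighbourhoods are connected, it is a constant $\kappa$. Substituting
$\varphi(uv)=\kappa-a_u-a_v$ in the definition of $a_x$ gives $3(a_x+a_u+a_v)=4\kappa$ for every
triangle. Comparing triangles in a $K_4$ shows that $3a_u$ is constant.

Fix a vertex $u_0$ and put $f(u)=a_{u_0}-a_u$. Then $3f=0$ and $kf=0$, so $gf=0$. Also
$\varphi(uv)=(\kappa-2a_{u_0})+f(u)+f(v)$. By Lemma~\ref{lem:phi}, $R$ is not obstructed.
\end{proof}

\section{Case $\chi(F)=4$}\label{sec:four}

Let $B$ be the graph formed by a 4-cycle $Z=(z_0,z_1,z_2,z_3)$ and four further disjoint edges
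$a_ib_i$, where both $a_i$ and $b_i$ are joined to $z_{i-1}$, $z_i$, and $z_{i+1}$ for $i\in\Z_4$.
It has $32$ edges and its degrees are $4$ and $8$. It contains $K_4$. It is properly 4-coloured by
using two colours on $Z$ and two on the edges $a_ib_i$. Let $F$ be the disjoint union
\[ F=B\cup K_3\cup N K_{1,3,3},\qquad N=10^5. \]
Then $\chi=4$ and $g=2$. The component $B$ determines the obstruction, and the many copies of
$K_{1,3,3}$ keep $\dap$ small.

Two identities modulo $2$ are needed. The edge set of $K_{1,3,3}$ is the sum of its nine triangles.
The edge set of $B$ is the sum of $Z$ and the twelve triangles $(a_i,b_i,z_j)$ with
$j\in\{i-1,i,i+1\}$.

\begin{lemma}\label{lem:fourapprox}
We have $\dvx\leq2/3$ and $\dap\leq7/10$.
\end{lemma}
\begin{proof}
Let $\delta(G)\geq(2/3+\mu)n$, and let $x$ have even degree. By Dirac's theorem its neighbourhood
has a perfect matching, so triangles cover the edges at $x$. Extend these triangles one at a time to
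edge-disjoint copies of $F$. Only $O(n)$ edges are used, so the theorem of Erd\H{o}s and Stone
applies at each step.

Now let $\delta(G)\geq0.7n$, and put $p=\lfloor e(G)/e(F)\rfloor\leq n^2/(30N)$. Choose $p$
edge-disjoint copies of $B\cup K_3$, which has $35$ edges, one at a time. At each step avoid the
vertices that meet more than $0.01n$ used edges. There are at most $7000p/n<0.01n$ of them. The
unused edges on the other vertices form a graph of minimum degree at least $0.68n$, which contains
the next copy.

What remains of $G$ has $15Np+O(1)$ edges and minimum degree at least $0.68n$. By
Theorem~\ref{thm:frac}, the approximate threshold of $K_{1,3,3}$ is at most $5/8$. So the remainder
contains $Np-o(n^2)$ edge-disjoint copies of $K_{1,3,3}$. Each vertex lies in at most $n$ of the
pieces chosen. We can therefore assemble vertex-disjoint pieces into copies of $F$ until only $O(n)$
pieces of one of the two kinds are left. These copies cover all but $o(n^2)$ edges.
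\end{proof}

\begin{thm}\label{thm:four}
The graph $F$ has $\delta_F=5/7$, while $\dfr\leq7/10$ and $\max\{\dap,\dvx\}\leq7/10$. Hence
\eqref{eq:disc} fails for $\chi=4$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:fourapprox} and Theorem~\ref{thm:main}, it suffices to prove that $\lambda_F=5/7$
and $\lambda^*_F\leq2/3$.

For the lower bound, let $R$ be the ring whose four groups induce, in order, $K_{j,j}$, $K_{2j}$,
$K_j$, and $K_{2j}$. It has $7j$ vertices and minimum degree $5j-1$. Since $\pi$ vanishes on
triangles, the two identities show that every trace has the same value under $\pi$ as the image of
$Z$. Suppose that this value is $1$. Then the image of $Z$ goes round the ring, with one vertex in
each group. Let $z_i$ be sent to $X_0$. The images of $a_i$ and $b_i$ have neighbours in $X_3$,
$X_0$, and $X_1$, so they lie in $X_0$. This gives a triangle in $K_{j,j}$, a contradiction.

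Thus $\pi$ vanishes on $\Lambda(R)$. A 4-cycle going round the ring, minus four times an edge, is
divisible and has $\pi=1$. So $R$ is obstructed, and $\lambda_F\geq5/7$.

For the upper bounds, first let $\delta(R)>2|R|/3$. Then $R$ contains $K_4$, so Lemma~\ref{lem:phi}
applies, and all triangles have the same value. Let $uv$ and $uv'$ be edges, and let $x$ be a common
neighbour of $u$, $v$, and $v'$. Send the three classes of $K_{1,3,3}$ to $x$, $u$, and $v$, and
then move one vertex from $v$ to $v'$. This gives the first of the equations
\[
\varphi(xv)+3\varphi(uv)=\varphi(xv')+3\varphi(uv'),\qquad
\varphi(xv)+\varphi(uv)=\varphi(xv')+\varphi(uv'),
\]
and the triangles $(x,u,v)$ and $(x,u,v')$ give the second. So $2\varphi(uv)=2\varphi(uv')$, and
$2\varphi$ is constant. Hence $\lambda^*_F\leq2/3$.

Write $\varphi=\varphi_0+\xi$, where $2\xi=0$ and $\xi$ vanishes on triangles. A homomorphism
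$B\to R$ has the same value under $\xi$ as the image of $Z$, and this value does not depend on the
homomorphism. It is zero, because the 4-colouring of $B$ folds $Z$ onto one edge. So $\xi$ vanishes
on every closed walk of length $4$ that extends to a homomorphic image of $B$.

Now assume that $\delta(R)>5|R|/7$, and put $\gamma=|R|-\delta(R)<2|R|/7$. Suppose that a closed
walk $W=u_0u_1u_2u_3$ has $\xi(W)\neq0$. No vertex is adjacent to all four $u_i$, since $W$ would
then be a sum of four triangles modulo $2$. Let $Y_i$ be the set of common neighbours of $u_{i-1}$,
$u_i$, and $u_{i+1}$. The four sets are nonempty and pairwise disjoint. As $Y_i$ consists of
non-neighbours of $u_{i+2}$, we have $|Y_i|\leq\gamma$.

If every $Y_i$ contained an edge, then $W$ would extend to an image of $B$. So we may assume that
$Y_0$ is independent. There is also no edge $yy'$ with $y\in Y_0$ and $y'\in Y_2$, for otherwise $W$
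would be the sum modulo $2$ of the triangles
\[
(u_3,u_0,y),\quad(u_0,u_1,y),\quad(u_1,u_2,y'),\quad(u_2,u_3,y'),\quad(u_1,y,y'),\quad(u_3,y,y').
\]
A vertex of $Y_0$ thus has no neighbour in $Y_0\cup Y_2$. Hence $|Y_0|+|Y_2|\leq\gamma$, and
$\sum_i|Y_i|\leq3\gamma$.

Count the pairs $(v,i)$ such that $v$ is not adjacent to $u_i$. There are at most $4\gamma$. Every
vertex lies in at least one pair, and in at least two unless it belongs to some $Y_i$. So
$2|R|-3\gamma\leq4\gamma$, which contradicts $\gamma<2|R|/7$.

Therefore $\xi$ vanishes on all closed walks of lengths $3$ and $4$. By Lemmas~\ref{lem:walks}
and~\ref{lem:phi}, $R$ is not obstructed, and $\lambda_F\leq5/7$.
\end{proof}

\section{Conclusions}

The condition $\chi\geq5$ in \eqref{eq:disc} cannot be weakened. For chromatic number three and
four, a parity count round a ring can be the last obstruction to a decomposition, at a degree other
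than $1-1/\chi$ and $1-1/(\chi+1)$. A single pendant edge removes all obstructions of this kind, for
every chromatic number at least three.

Theorem~\ref{thm:main} replaces the construction of absorbers by a calculation with sums over
homomorphic images, but it says nothing about the value of $\dap$. For this reason
Corollary~\ref{cor:uni} does not cover an odd cycle with a tree attached at every vertex. We also do
not know whether, for $\chi=3$ or $\chi=4$, the graphs with $\delta_F>\dfr$ give finitely or
infinitely many values of $\delta_F$.

\end{document}
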